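\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\MMDS}{$2\times$MDS}

\title{Extending disjoint MDS codes in the Doob graphs\\ and in the hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that pairwise disjoint maximum independent sets (distance-$2$ MDS codes) of a Doob graph are always color classes of a proper $4$-coloring. In particular, the complement of a bipartite \MMDS\ code is bipartite, which answers a question of Krotov and Bespalov. In the hypercube of dimension $3r$, the role of the MDS codes is played by the orthogonal arrays $\mathrm{OA}(2^{3r-2},3r,2,2r-1)$. We show that the extension property fails for them for every $r\ge6$. We also construct, for every $r\ge4$, such arrays that are neither semilinear nor reducible; their number is doubly exponential in $r$. These two constructions solve two problems of Krotov on $(2n/3-1)$-resilient $(n,2)$-functions.
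\end{abstract}

\section{Introduction}

In this paper, we ask when two disjoint distance-$2$ MDS codes can be completed to a partition of the whole graph into four such codes. For the Hamming graph $H(n,4)$, this amounts to completing two layers of a latin hypercube of order $4$. Potapov \cite{Pot} proved that it is always possible, using the theorem of \cite{KP} that every such hypercube is semilinear or reducible.

Both theorems make sense in two wider settings. The first one is that of the Doob graphs, which share their intersection arrays with the quaternary Hamming graphs. Krotov and Bespalov \cite{KB} carried the ``semilinear or reducible'' theorem over to these graphs and left the extension problem open.

The second setting is the hypercube $Q_{3r}$, which covers all Doob and quaternary Hamming graphs of diameter $r$. Under the covering, an MDS code lifts to a simple orthogonal array that meets the bounds of Friedman \cite{Fri} and Fon-Der-Flaass \cite{FDF}, and a partition into MDS codes lifts to an optimal resilient function. Krotov \cite{Kro} asked whether two disjoint arrays of this kind always extend to a partition (his Problem~2). Having found by computer an array in $Q_{12}$ that is neither semilinear nor reducible, he also asked whether one exists for every $r\ge4$ (his Problem~3).

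We answer these three questions. The answers are stated in Section~\ref{s:res}. The theorem on the Doob graphs is proved in Sections~\ref{s:key} and~\ref{s:proof}, by reduction to Potapov's theorem. The constructions in the hypercubes, which are explicit and need no computer, are given in Section~\ref{s:cube}.

The scope of the paper is limited. It falls short of the deeper problems of this subject, in particular that of finding all densities of Boolean functions on the Fon-Der-Flaass bound; see the conclusion.

\section{Preliminaries}\label{s:pre}

By $\Sh$ we denote the Shrikhande graph: its vertex set is $Z_4^2$, and two vertices are joined when they differ by $\pm01$, $\pm10$, or $\pm11$. By $K$ we denote the complete graph on $Z_2^2$. The Cartesian product $\Sh^m\times K^n$ is written $D(m,n)$; it is a Doob graph for $m>0$ and a Hamming graph for $m=0$. Its degree is $3d$, where $d=2m+n$.

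An independent set of $D(m,n)$ has at most a quarter of the vertices, and it is called an \emph{MDS code} in the case of equality. By counting, fixing some coordinates in an MDS code leaves an MDS code in the other coordinates. Each vertex outside an MDS code has exactly $d$ neighbors in it. A \emph{latin coloring} is a partition of the vertices into four MDS codes.

A \emph{\MMDS\ code} is a set that becomes a union of two disjoint MDS codes of $\Sh$ or $K$ whenever all coordinates but one are fixed. The union of two disjoint MDS codes of $D(m,n)$ is a \MMDS\ code, and so is the complement $\overline M$ of a \MMDS\ code $M$ \cite{KB}. We identify $M$ with the subgraph it induces, and thus speak of its \emph{components} and of its being \emph{bipartite}. This subgraph is $d$-regular. Therefore,
\begin{equation}\label{eq:comp}
\parbox{0.8\textwidth}{if a component of one \MMDS\ code is contained in another \MMDS\ code, then it is a component of that code too.}
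\end{equation}
We will use two published results.

\begin{lemma}[{\cite[Section~5]{KB}}]\label{l:unique}
Two \MMDS\ codes of $D(m,n)$ that share a component are equal.
\end{lemma}

\begin{lemma}[\cite{Pot}]\label{l:pot}
Any two disjoint MDS codes of $D(0,n)$ are classes of a latin coloring.
\end{lemma}

The vertices of the hypercube $Q_N$ are taken to be the tuples from $\{1,-1\}^N$. A set $C$ of vertices of $Q_{3r}$ will be called a \emph{tight code} if it is independent and every other vertex has exactly $r$ neighbors in $C$. A \emph{tight coloring} is a partition of $Q_{3r}$ into four tight codes. Tight codes are the simple arrays $\mathrm{OA}(2^{3r-2},3r,2,2r-1)$, and tight colorings are the $(2r-1)$-resilient $(3r,2)$-functions \cite{Kro}. In the notation of \cite{Kro}, a tight code, a pair of disjoint tight codes, and a tight coloring are an $S^{(2)}$-, an $S^{(3)}$-, and an $S^{(4)}$-partition, respectively.

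Following \cite{Kro}, a tight code $C$ is \emph{semilinear} if a nonempty product of variables is constant on $C$. It is \emph{reducible} if the variables can be divided into $k\ge2$ nonempty groups $\bar x_1,\dots,\bar x_k$ so that
\begin{equation}\label{eq:red}
C=\{(\bar x_1,\dots,\bar x_k)\mid (f_1(\bar x_1),\dots,f_k(\bar x_k))\in A\},
\end{equation}
where each $f_j$ is a tight coloring with colors in $Z_2^2$ and $A$ is an MDS code of $D(0,k)$. If a tight coloring is semilinear or reducible in the sense of \cite{Kro}, then so is each of its classes.

\section{MDS codes in the Shrikhande graph}\label{s:sh}

The nine other vertices of $\Sh$ that are not adjacent to $00$ are $02$, $20$, $22$ and the vertices of the triangles $\{12,13,23\}$ and $\{21,31,32\}$. Each vertex of these triangles is adjacent to exactly two of $02$, $20$, $22$. From this, one finds that the MDS codes containing $00$ are the four subgroups
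\begin{equation}\label{eq:list}
\begin{array}{ll}
\{00,02,20,22\},\quad&\{00,02,21,23\},\\
\{00,20,12,32\},&\{00,22,13,31\}.
\end{array}
\end{equation}
The cosets of the first subgroup will be called \emph{linear} codes. The cosets of the other three will be called \emph{$\delta$-twisted} codes, with $\delta=01$, $10$, $11$, respectively.

For $\delta\in\{01,10,11\}$, the subgroup generated by $\delta$, $02$, and $20$ has index $2$, and its cosets will be called the \emph{$\delta$-halves}. A $\delta$-half $H$ induces two disjoint $4$-cycles. An MDS code inside $H$ consists of two opposite vertices from each cycle; so it meets every edge of $H$ and is invariant under translation by $2\delta$. A linear code lies in a $\delta$-half for each $\delta$. A $\delta$-twisted code $S$ lies in a $\delta$-half $H$, and $H\setminus S=S+\delta$. The automorphism $(a,b)\mapsto(-b,a-b)$ of $\Sh$ permutes the three directions $\pm\delta$ cyclically.

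\begin{lemma}\label{l:sh}
Let $S$ be a $\delta$-twisted code in the $\delta$-half $H$. Every MDS code $S'$ of $\Sh$ disjoint from $S$ either equals $H\setminus S$ or lies in $\overline H$.
\end{lemma}

\begin{proof}
We may take $S=\{00,02,21,23\}$. If $S'$ meets $H$, then it meets $S+01$, and after a translation by an element of $S$ we have $01\in S'$. By \eqref{eq:list}, the codes through $01$ are $\{01,03,21,23\}$, $\{01,03,22,20\}$, $\{01,21,13,33\}$, and $\{01,23,10,32\}$. Only the second one avoids $S$.
\end{proof}

\section{Main results}\label{s:res}

\begin{theorem}\label{th:doob}
Any pairwise disjoint MDS codes of $D(m,n)$ are classes of a latin coloring.
\end{theorem}

A bipartite \MMDS\ code is a union of two disjoint independent sets, and both of them must be MDS codes by cardinality. This gives the statement asked for in \cite{KB}.

\begin{corollary}
A \MMDS\ code of $D(m,n)$ is bipartite if and only if its complement is bipartite.
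\end{corollary}

In the hypercubes, neither Theorem~\ref{th:doob} nor the characterization of \cite{KP,KB} survives.

\begin{theorem}\label{th:pair}
For every $r\ge6$, there are two disjoint tight codes in $Q_{3r}$ that are not classes of a common tight coloring. One of them can be chosen as a translate of the other.
\end{theorem}

\begin{theorem}\label{th:irr}
For every $r\ge4$, at least $2^{2^{r-3}-2}$ tight codes in $Q_{3r}$ are classes of tight colorings and are neither semilinear nor reducible.
\end{theorem}

The colorings in Theorem~\ref{th:irr} are then neither semilinear nor reducible themselves. So, Problem~2 of \cite{Kro} has a negative answer, and Problem~3 has a positive one.

\section{A key proposition}\label{s:key}

Let $D(m,n)=\Sh\times D'$. For a set $C$ of its vertices and a vertex $y$ of $D'$, the set $C(y)=\{v\mid (v,y)\in C\}$ will be called the \emph{slice} of $C$ over $y$.

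\begin{proposition}\label{p:key}
For any pairwise disjoint MDS codes of $\Sh\times D'$, there is $\delta\in\{01,10,11\}$ such that every slice of each of them lies in a $\delta$-half.
\end{proposition}

For a single code, this is contained in the proof of the main theorem of \cite{KB}. What we need in addition is that disjoint codes have a common $\delta$.

\begin{proof}
If all slices are linear, any $\delta$ will do. If $D'$ is a single vertex, the claim is Lemma~\ref{l:sh}. Assume that neither is the case.

For an MDS code $C$ and an edge $e$ of $\Sh$, put
\[
M(C,e)=\{y\mid C(y)\cap e\ne\emptyset\}.
\]
This is a union of two disjoint MDS codes of $D'$, one for each end of $e$; hence it is a \MMDS\ code. Let us say that $C$ is \emph{of type $\delta$} if all its slices lie in $\delta$-halves.

(i) \emph{Suppose that $L$ is a component of a \MMDS\ code of $D'$ and that all slices of $C$ over $L$ lie in the same $\delta$-half $H$. Then $C$ is of type $\delta$.}

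Indeed, $L\subseteq M(C,e)$ for all eight edges $e$ of $H$. By \eqref{eq:comp} and Lemma~\ref{l:unique}, the eight codes $M(C,e)$ coincide. So, an arbitrary slice of $C$ meets all edges of $H$ or none of them. In the first case it has two vertices in each of the two $4$-cycles and lies in $H$. In the second case it lies in $\overline H$.

(ii) \emph{A code with a $\delta$-twisted slice is of type $\delta$.}

Let $S=C(y_0)$ be $\delta$-twisted, let $H$ be its $\delta$-half, and let $e$ be an edge of $H$. Denote by $L$ the component of $M(C,e)$ through $y_0$. All slices over $L$ meet $H$, and the slices over adjacent vertices are disjoint. Applying Lemma~\ref{l:sh} along paths from $y_0$, we see that every slice over $L$ is $S$ or $H\setminus S$. Now (i) applies.

(iii) \emph{If $C$ has a $\delta$-twisted slice, then every MDS code $C'$ disjoint from $C$ is of type $\delta$.}

Take $H$ and $L$ as in (ii). By Lemma~\ref{l:sh}, each slice of $C'$ over $L$ is $\delta$-twisted or lies in $\overline H$. If one of them is $\delta$-twisted, we apply (ii) to $C'$. Otherwise, we apply (i) to $C'$, $L$, and $\overline H$.

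One of the given codes has a twisted slice, so (ii) and (iii) finish the proof.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:doob}]
If three codes are given, then every remaining vertex has all its $3d$ neighbors in them, and the remaining vertices form an MDS code. A single code is disjoint from its translate by a neighbor of the zero vertex. So, it is enough to consider two disjoint codes $C_1$, $C_2$.

We apply Proposition~\ref{p:key} to each Shrikhande coordinate. After an automorphism of each factor, we may assume that $\delta=01$ for all of them. Then $C_1$ and $C_2$ are invariant under adding $02$ in any Shrikhande coordinate.

\emph{Passing to the Hamming graph.} The idea of comparing MDS codes of $D(m,n)$ and $D(0,d)$ goes back to the injection of \cite{Kro15}. Here we need a correspondence that preserves disjointness in both directions.

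Let $X$ be the graph on $Z_4\times Z_2$ in which distinct vertices $(a,p)$, $(a',p')$ are adjacent unless $a'=a+2$. Define maps from $\Sh$ and from $K\times K$ to $X$ by
\[
\varphi(a,b)=(a,\,b\bmod 2),\qquad
\psi\big((s,p),(s',p')\big)=\big(\theta(s,s'),\,p+p'\big),
\]
where $\theta$ sends $00$, $01$, $11$, $10$ to $0$, $1$, $2$, $3$. Each of these maps is two-to-one and takes the neighborhood of every vertex onto the neighborhood of its image. Acting by them coordinatewise, we get maps $\Phi$ from $D(m,n)$ and $\Psi$ from $D(0,d)$ onto $X^m\times K^n$. They have the same neighborhood property, and all their fibers have size $2^m$. Consequently, a set $A$ is independent if and only if $\Phi^{-1}(A)$ is, and the same holds for $\Psi$. Hence
\begin{equation}\label{eq:transfer}
\Phi^{-1}(A)\text{ is an MDS code}\iff\Psi^{-1}(A)\text{ is an MDS code.}
\end{equation}
The codes $C_1$, $C_2$ are unions of fibers of $\Phi$. So, $B_j=\Psi^{-1}(\Phi(C_j))$, $j=1,2$, are disjoint MDS codes of $D(0,d)$. Put $M=B_1\cup B_2$. By Lemma~\ref{l:pot}, the complement $\overline M$ is bipartite. In view of \eqref{eq:transfer}, it remains to split $\overline M$ into two MDS codes that are unions of fibers of $\Psi$.

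\emph{Returning to the Doob graph.} For $i=1,\dots,m$, consider the pair $((s,p),(s',p'))$ of coordinates that corresponds to the $i$th factor $X$. Let $\sigma_i$ be the automorphism of $D(0,d)$ that changes $p$, and let $\tau_i$ change both $p$ and $p'$. The fibers of $\Psi$ are the orbits of the group generated by $\tau_1,\dots,\tau_m$, and each $\sigma_i$ permutes the fibers.

By an \emph{$i$-block} we mean a copy of $K\times K$ in which only the $i$th pair varies. The slices of $C_j$ lie in $01$-halves. Therefore, in every $i$-block, $B_j$ is the $\psi$-preimage of a set of the form $\{(a,p_1),(a+2,p_2)\}$. There are two possibilities.
\begin{itemize}
\item The values of $a$ for $B_1$ and $B_2$ have the same parity. Then $\sigma_i$ preserves $M$ and $\overline M$ within the block. We call such a block \emph{even}.
\item The parities differ. Then $\sigma_i$ exchanges $M$ and $\overline M$ within the block. We call such a block \emph{odd}.
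\end{itemize}
If for some $i$ all $i$-blocks are odd, then $\overline M=\sigma_iB_1\cup\sigma_iB_2$ is the required splitting.

Assume now that an even $i$-block exists for every $i$. Let $L$ be a component of $\overline M$. We claim that $L$ meets an even $i$-block. Otherwise, the component $\sigma_iL$ of $\sigma_i\overline M$ is contained in $M$. By \eqref{eq:comp} and Lemma~\ref{l:unique}, we then have $\sigma_i\overline M=M$, which is false in an even block.

Let $v$ be a vertex of $L$ in an even $i$-block. Then $v$, $\sigma_iv$, $\tau_iv$ is a path of length $2$ in $\overline M$. Since $\tau_i$ is an automorphism of $\overline M$, it maps the connected bipartite graph $L$ to itself and preserves each of its two parts. This holds for all $L$ and all $i$. So, both parts of any bipartition of $\overline M$ are unions of fibers of $\Psi$. They are MDS codes by cardinality.
\end{proof}

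\section{Tight codes in the hypercubes}\label{s:cube}

\subsection{Splittings}

A tuple $(h_1,\dots,h_k)$ of $\pm1$-valued functions on $Q_N$ will be called a \emph{splitting with weights} $(w_1,\dots,w_k)$ if every edge changes exactly one of the functions and, at every vertex, exactly $w_j$ edges change $h_j$.

The variables themselves form a splitting with all weights $1$. Two members of a splitting can be replaced by their product, whose weight is the sum of their weights. If $(h_1,h_2,h_3)$ is a splitting with weights $(r,r,r)$, then the value of $(h_1,h_2,h_3)$, taken up to a common sign, is a tight coloring. Indeed, changing one of the three entries leads to each of the three other colors. In particular,
\begin{equation}\label{eq:C}
C=\{x\mid h_1(x)=h_2(x)=h_3(x)\}
\end{equation}
is a tight code.

Let $\gamma(t_1,t_2)=-1$ if $t_1=t_2=-1$, and $\gamma(t_1,t_2)=1$ otherwise. Define
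\begin{align*}
\mu(u_1,v_1;u_2,v_2)&=\gamma(u_1v_1,u_2v_2)\,u_1u_2=\tfrac12(u_1u_2+v_1u_2+u_1v_2-v_1v_2),\\
\mu^*(u_1,v_1;u_2,v_2)&=\gamma(u_1v_1,u_2v_2)\,v_1v_2=\tfrac12(v_1v_2+v_1u_2+u_1v_2-u_1u_2).
\end{align*}
The next lemma is a form of the doubling trick of Vasil'ev \cite{Vas} and Fon-Der-Flaass \cite{FDF2}. We will use it repeatedly, feeding the outputs of one step into the next.

\begin{lemma}\label{l:mu}
Let $u_1$, $v_1$, $u_2$, $v_2$ be members of a splitting with weights $w_1$, $w_1$, $w_2$, $w_2$. Replacing them by $\mu(u_1,v_1;u_2,v_2)$ and $\mu^*(u_1,v_1;u_2,v_2)$ gives a splitting in which both new members have weight $w_1+w_2$.
\end{lemma}

\begin{proof}
Since $\mu\mu^*=u_1v_1u_2v_2$, an edge that changes one of the four functions changes exactly one of $\mu$, $\mu^*$. At a given vertex, changing $u_j$ and changing $v_j$ have the same effect on $\gamma(u_1v_1,u_2v_2)$ and opposite effects on $u_1u_2$. So, exactly $w_j$ of the corresponding $2w_j$ edges change $\mu$.
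\end{proof}

\subsection{A pair that does not extend}

\begin{proof}[Proof of Theorem~\ref{th:pair}]
Divide the variables $x_{14},\dots,x_{3r}$ into three groups of sizes $r-3$, $r-5$, $r-5$, with products $c_1$, $c_2$, $c_3$. Let $J$ be the set of indices of the second group; it is nonempty because $r\ge6$. Put
\begin{align*}
(\alpha,a)&=(\mu,\mu^*)(x_1,x_2;\ x_3,x_4),\\
(b,a')&=(\mu,\mu^*)(\alpha,x_5x_6;\ x_7,x_8),\\
(e,e')&=(\mu,\mu^*)(a,x_9x_{10};\ a',x_{11}x_{12}x_{13}).
\end{align*}
By Lemma~\ref{l:mu}, the new functions in these three lines have weights $2$, $3$, and $5$, respectively. Thus,
\[
(h_1,h_2,h_3)=(bc_1,\ ec_2,\ e'c_3)
\]
is a splitting with weights $(r,r,r)$. Let $C$ be the tight code \eqref{eq:C}, and let $C'$ be obtained from it by negating $x_1$. Since $C$ is independent, $C\cap C'=\emptyset$. Denote by $Z$ the complement of $C\cup C'$.

For a set $I$ of indices, let $o_I$ be the vertex whose entries $-1$ are in the positions from $I$. The vertex $o_\emptyset$ is in $C$. Starting from $u_1=v_1=u_2=v_2=1$, negating some arguments gives the following values:
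\[
\begin{array}{c|c|c|c|c}
\text{negated}&u_1\text{ or }u_2&v_1\text{ or }v_2&u_1,u_2&u_1,v_2\text{ or }v_1,u_2\\\hline
(\mu,\mu^*)&(-,+)&(+,-)&(-,-)&(+,+)
\end{array}
\]
Hence the triple $(b,a,a')$ equals $(-,+,+)$ at $o_{\{1\}}$, $o_{\{3\}}$, $o_{\{7\}}$, it equals $(-,-,+)$ at $o_{\{1,3\}}$, and it equals $(-,+,-)$ at $o_{\{1,7\}}$. Using the same values once more, we get:
\[
\begin{array}{l|l|c}
I&\text{range of }l&(h_1,h_2,h_3)\text{ at }o_I\\\hline
\{3\},\ \{7\}&&(-,+,+)\\
\{1,3\},\ \{1,7\}&&(-,-,+)\\
\{l\}&9\le l\le13&(+,+,-)\\
\{1,l\},\ \{3,l\},\ \{7,l\}&9\le l\le13&(-,+,-)\\
\{1,3,l\}&11\le l\le13&(-,+,+)\\
\{1,7,l\}&9\le l\le10&(-,+,+)\\
\{l\}&l\in J&(+,-,+)\\
\{1,l\},\ \{3,l\},\ \{7,l\}&l\in J&(-,-,+)\\
\{1,3,l\},\ \{1,7,l\}&l\in J&(-,+,+)
\end{array}
\]
None of these vertices is in $C$. For $1\notin I$, the vertex $o_I$ is in $Z$ if and only if neither $o_I$ nor $o_{I\cup\{1\}}$ is in $C$. So, $Z$ contains the paths
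\[
\begin{array}{ll}
o_{\{3\}},\ o_{\{3,l\}},\ o_{\{l\}}\quad&\text{for }l\in\{11,12,13\}\cup J,\\
o_{\{7\}},\ o_{\{7,l\}},\ o_{\{l\}}&\text{for }l\in\{9,10\}\cup J.
\end{array}
\]
Suppose that $Z$ is a union of two tight codes. They are independent, so the ends of each of these paths belong to the same code. Since $J\neq\emptyset$, one code contains $o_{\{l\}}$ for all $l$ from $\{3,7,9,10,11,12,13\}\cup J$. These are $r+2$ neighbors of $o_\emptyset$, whereas a tight code contains only $r$ of them. This is a contradiction.
\end{proof}

\subsection{Codes that are neither semilinear nor reducible}

We write real functions on a hypercube as multilinear polynomials. The product of the variables from a set $B$ is denoted by $\chi_B$, and the product of all variables by $\chi$. A function is \emph{$B$-homogeneous of degree $\omega$} if each of its monomials has exactly $\omega$ variables from $B$. Equivalently, at every vertex the sum of its values over the $|B|$ neighbors in the directions from $B$ is $|B|-2\omega$ times its own value. In particular, if a $\pm1$-valued function $\lambda$ on $Q_{2w}$ is homogeneous of degree $w$, then $(\lambda,\chi\lambda)$ is a splitting with weights $(w,w)$.

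\begin{lemma}\label{l:lambda}
Let $w\ge3$ and $U=\{z_1,\dots,z_{2w}\}$. There are at least $2^{2^{w-1}-2}$ homogeneous $\pm1$-valued functions of degree $w$ in these variables that are not $B$-homogeneous for any $B$ with $\emptyset\ne B\subsetneq U$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a set of tuples $t\in\{1,-1\}^w$ with $t_1\cdots t_w=1$, such that $|\mathcal T|$ is odd and different from $2^{w-1}-1$. There are $2^{2^{w-1}-1}-2^{w-1}\ge2^{2^{w-1}-2}$ such sets. Put
\begin{align*}
E&=\{z\mid (z_1z_2,\ z_3z_4,\ \dots,\ z_{2w-1}z_{2w})\in\mathcal T\},\\
E'&=\{z\mid z_2=z_3,\ \dots,\ z_{2w-2}=z_{2w-1},\ z_{2w}=-z_1\}.
\end{align*}
These sets are disjoint because $\chi_U=1$ on $E$ and $\chi_U=-1$ on $E'$. Let $\lambda$ be the monomial $\pi=z_1z_3\cdots z_{2w-1}$ with its sign changed on $E\cup E'$. Then
\[
\lambda=\pi-2^{1-w}\sum_{t\in\mathcal T}\prod_{j=1}^w(z_{2j-1}+t_jz_{2j})
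-2^{1-w}(z_1-z_{2w})\prod_{j=1}^{w-1}(z_{2j+1}+z_{2j}),
\]
which is homogeneous of degree $w$. The coefficient of $\pi$ is $1-2^{1-w}(|\mathcal T|+1)\ne0$.

Read the indices modulo $2w$, and replace one variable $z_i$ in $\pi$. If it is replaced by $z_{i+1}$, the resulting monomial occurs only in the sum over $\mathcal T$, and its coefficient is nonzero because $|\mathcal T|$ is odd. If it is replaced by $z_{i-1}$, the resulting monomial occurs only in the last product, again with a nonzero coefficient. So, if $\lambda$ is $B$-homogeneous, then any two consecutive variables are both in $B$ or both outside $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irr}]
Divide the variables into sets $U$, $V$, $W$, $T$ of sizes $2r-4$, $4$, $4$, $r-4$. For $r\ge5$, let $\lambda$ be a function on $U$ from Lemma~\ref{l:lambda}, with $w=r-2$. For $r=4$, let $\lambda$ be $\mu$ in the variables $U$. Write $\mu_V$, $\mu^*_V$, $\mu_W$, $\mu^*_W$ for $\mu$ and $\mu^*$ in the variables $V$ and $W$. Then
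\[
h_1=\lambda\,\mu_V,\qquad h_2=\chi_U\lambda\,\mu_W,\qquad h_3=\mu_V^*\,\mu_W^*\,\chi_T
\]
is a splitting with weights $(r,r,r)$, and $h_1h_2h_3=\chi$. Let $C$ be the code \eqref{eq:C}, and let $g$ be equal to $3$ on $C$ and to $-1$ elsewhere. We have
\[
g=h_1h_2+h_1h_3+h_2h_3=\chi h,\qquad\text{where }h=h_1+h_2+h_3 .
\]
The monomials of $h_1$ meet $V$ but not $W$, those of $h_2$ meet $W$ but not $V$, and those of $h_3$ meet both. So, no monomials cancel in $h$. In particular, different functions $\lambda$ give different codes, and we have the stated number of them.

\emph{The code is not semilinear.} If a nonempty product of variables is constant on $C$, then its coefficient in $g$ is $\pm1$. But all coefficients of $h$, and hence of $g$, are at most $1/2$ in absolute value.

\emph{The code is not reducible.} Suppose that \eqref{eq:red} holds, and let $B$ be the first group of variables. Whenever the other variables are fixed, $C$ becomes a class of $f_1$, which is a tight code. Therefore $g$ is $B$-homogeneous of degree $2|B|/3$. It follows that $h$, and so each of $h_1$, $h_2$, $h_3$, is $B$-homogeneous of degree $|B|/3$.

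The factors of $h_1$ and of $h_2$ depend on disjoint sets of variables. So, $\lambda$, $\mu_V$, $\mu_W$ are $B$-homogeneous too, of some degrees $\omega_U$, $\omega_V$, $\omega_W$. The functions $\mu$ and $\mu^*$ have the same four monomials, and these form two complementary pairs. Hence $|B\cap V|=2\omega_V$, $|B\cap W|=2\omega_W$, and
\begin{equation}\label{eq:omega}
\omega_U+\omega_V=\big(|B\cap U|-\omega_U\big)+\omega_W=\omega_V+\omega_W+|B\cap T|=|B|/3 .
\end{equation}
All $h_j$ are homogeneous of degree $r$, so the same relations hold for the complement of $B$.

Let $r\ge5$. By Lemma~\ref{l:lambda}, either $B$ or its complement is disjoint from $U$. For that set, \eqref{eq:omega} reads $\omega_V=\omega_W=\omega_V+\omega_W+|B\cap T|=|B|/3$. So the set is empty, which is a contradiction.

Let $r=4$. Now $T=\emptyset$ and $|B\cap U|=2\omega_U$, and \eqref{eq:omega} gives $\omega_U=\omega_V=\omega_W=|B|/6=1$. Thus, $B$ meets each of $U$, $V$, $W$ in $\{u_1,v_1\}$ or in $\{u_2,v_2\}$.

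Regard $g$ as a matrix whose rows are indexed by the values of the variables in $B$, and columns by the values of the other variables. By \eqref{eq:red}, this matrix has four distinct rows, and they sum to zero. So its rank is at most $3$. The same rank is possessed by the matrix of coefficients of $h=\chi g$, with rows indexed by the monomials in $B$ and columns by the monomials outside $B$. However, the coefficients of $h_1=\lambda\mu_V$ form the submatrix
\[
\frac14\begin{pmatrix}1&1\\1&-1\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\]
of rank $4$. This contradiction completes the proof.
\end{proof}

\section{Conclusion}

Potapov's extension theorem holds in all Doob graphs, because disjoint MDS codes always descend to a quotient that the Doob graph shares with the Hamming graph. In the hypercube, nested and cyclic uses of a single four-variable function destroy both the extension property and the alternative ``semilinear or reducible''. Theorem~\ref{th:pair} says nothing about $r\le5$.

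The following problems are not solved here.
\begin{itemize}
\item We do not know whether every single tight code is a class of a tight coloring (Problem~1 of \cite{Kro}). Each of the two codes in Theorem~\ref{th:pair} is such a class.
\item The non-bipartite \MMDS\ codes are still not characterized, even for $m=0$.
\item The main question is which densities below $1/2$ occur for Boolean functions on the Fon-Der-Flaass bound. The densities $1/4$, $3/8$, $7/16$ are known to occur, and infinitely many others are excluded in \cite{KV}. Substituting a splitting for the variables of such a function preserves its density, so our constructions give no new value.
\end{itemize}

\begin{thebibliography}{10}

\bibitem{FDF}
D.~G. Fon-Der-Flaass, A bound on correlation immunity, \emph{Sib. Elektron. Mat. Izv.} 4 (2007), 133--135.

\bibitem{FDF2}
D.~G. Fon-Der-Flaass, Perfect $2$-colorings of a hypercube, \emph{Sib. Math. J.} 48 (2007), 740--745.

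\bibitem{Fri}
J.~Friedman, On the bit extraction problem, in: \emph{Proc. 33rd IEEE Symp. on Foundations of Computer Science}, 1992, 314--319.

\bibitem{Kro15}
D.~S. Krotov, On the number of maximum independent sets in Doob graphs, \emph{Sib. Elektron. Mat. Izv.} 12 (2015), 508--512.

\bibitem{Kro}
D.~S. Krotov, On $(2n/3-1)$-resilient $(n,2)$-functions, in: \emph{Proc. IEEE Int. Symp. on Information Theory}, 2019; arXiv:1902.00022.

\bibitem{KB}
D.~S. Krotov and E.~A. Bespalov, Distance-$2$ MDS codes and latin colorings in the Doob graphs, \emph{Graphs Combin.} 34 (2018), 1001--1017.

\bibitem{KP}
D.~S. Krotov and V.~N. Potapov, $n$-Ary quasigroups of order $4$, \emph{SIAM J. Discrete Math.} 23 (2009), 561--570.

\bibitem{KV}
D.~S. Krotov and K.~V. Vorob'ev, On unbalanced Boolean functions with best correlation immunity, \emph{Electron. J. Combin.} 27 (2020); arXiv:1812.02166.

\bibitem{Pot}
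V.~N. Potapov, On extensions of partial $n$-quasigroups of order $4$, \emph{Sib. Adv. Math.} 22 (2012), 135--151.

\bibitem{Vas}
Yu.~L. Vasil'ev, On nongroup close-packed codes, \emph{Problemy Kibernetiki} 8 (1962), 337--339.

\end{thebibliography}

\end{document}
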